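\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ti}{\widetilde}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Commensurability of graph products]{On commensurability of graph products defined by chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casals-Ruiz, Kazachkov and Zakharov classified the right-angled Artin groups defined by paths up to commensurability. We extend this to all graph products of finitely generated, torsion-free, residually finite groups over prime chordal graphs. Two such groups are commensurable exactly when an explicit linear system has a solution, and a finite weighted quotient of the defining graph is a complete invariant. As applications, we classify the graph products over paths with a given vertex group, and we decide commensurability for right-angled Artin groups whose graphs are built from chordal graphs by substitution.
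\end{abstract}
\maketitle

\section{Introduction}

\subsection{Context of the problem}
A \emph{commensuration} from a group $A$ to a group $B$ is an isomorphism from a finite index subgroup of $A$ to a finite index subgroup of $B$. The groups are \emph{commensurable} if there is one. Given a finite simple graph $\Gamma$ and a group $G_v$ for each vertex, the \emph{graph product} is obtained from the free product of the $G_v$ by making adjacent vertex groups commute. When every $G_v$ is $\BZ$, it is the right-angled Artin group (RAAG) $\GG(\Gamma)$.

Casals-Ruiz, Kazachkov and Zakharov classified the RAAGs defined by trees of diameter $4$ in \cite{CKZ1}, and in \cite{CKZ2} they considered the path $P_n$ with $n$ edges. They proved that $\GG(P_n)$ and $\GG(P_m)$, $n>m$, are commensurable only for $(n,m)=(4,3)$. They also proved that, for $n>4$, the group $\GG(P_n)$ is commensurable to the RAAG of a tree of diameter $4$ exactly when $n\equiv 2 \pmod 4$. Their tool is a linear system which is solvable whenever two tree RAAGs are commensurable. They asked whether the converse holds, and whether the method extends beyond trees. Earlier, Behrstock, Januszkiewicz and Neumann had classified free products of finitely generated abelian groups \cite{BJN09}, and had asked for the classification of a family of higher-dimensional RAAGs defined by chordal graphs \cite{BJN10}.

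For general vertex groups, Januszkiewicz and \'Swi\k{a}tkowski \cite{JS} showed that two graph products over the same graph are commensurable if corresponding vertex groups have isomorphic subgroups of the same finite index. Escalier and Horbez \cite[Theorem 1.6]{EH1} proved a converse for countably infinite vertex groups, when no star separates the graph and no link lies in the star of another vertex. Paths and chordal graphs are at the opposite extreme: both the graph and the indices can change within a commensurability class.

\subsection{Results and strategy of the proof}
A graph is \emph{chordal} if it has no induced cycle of length at least $4$. A \emph{module} is a set of vertices such that every other vertex is adjacent to all of it or to none of it. A graph with at least three vertices is \emph{prime} if its only non-empty modules are the single vertices and the whole vertex set. We call a group \emph{admissible} if it is non-trivial, finitely generated, torsion-free and residually finite.

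Primeness is a normalisation. Suppose that a graph with at least two vertices is connected and is not a join. Then collapsing its maximal proper modules gives a prime graph \cite{Gal}, isomorphic to an induced subgraph. Every graph product over the old graph is a graph product over the new one, and admissibility is preserved \cite{Gr}. For a tree of diameter at least $3$, this just merges leaves with a common neighbour.

\begin{theorem}\label{main}
Let $G$ and $G'$ be graph products of admissible groups over prime graphs $\Gamma_0$ and $\Delta_0$, where $\Gamma_0$ is chordal. The following are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item $G$ and $G'$ are commensurable.
\item $\Delta_0$ is chordal, and the linear system $S(G,G')$ of Definition \ref{system} has a solution.
\item $\Delta_0$ is chordal, and the minimal weighted quotients of $G$ and $G'$, defined in Section \ref{sec:quot}, are proportional.
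\end{enumerate}
\end{theorem}

Very little information about the vertex groups enters (b) and (c). The \emph{ratio} of a commensuration $A\ge A_0\to B_0\le B$ is $[B:B_0]/[A:A_0]$. Call $A$ \emph{rigid} if all its self-commensurations have ratio $1$, and \emph{flexible} otherwise. Non-elementary hyperbolic groups are rigid \cite{La}, while every group $A\times\BZ$ is flexible. Once the groups at simplicial vertices have been split into free factors, a flexible vertex group contributes only its commensurability class, and a rigid one contributes its class and one rational number.

The next two results extend the two main theorems of \cite{CKZ2}. Let $\GG_n(A)$ be the graph product over $P_n$ with $A$ at every vertex.

\begin{theorem}\label{paths}
Let $A,B$ be admissible and $n,m\ge3$. Then $\GG_n(A)$ and $\GG_m(B)$ are commensurable if and only if one of the following holds:
\begin{enumerate}[label=\rm(\roman*)]
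\item $n=m$, and there is a commensuration from $A$ to $B$, which has ratio $1$ if $A$ is rigid;
\item $\{n,m\}=\{3,4\}$ and $A\cong B\cong\BZ$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{diam}
Let $A$ be admissible and flexible, let $n\ge5$, and let $G$ be the graph product over $P_n$ with $\BZ$ at the two ends and $A$ elsewhere. Consider the trees with at least one edge over which some graph product of admissible groups is commensurable to $G$. Their least diameter is
\[
n\ \text{ if $n$ is odd},\qquad n/2+1\ \text{ if } n\equiv0\!\!\pmod 4,\qquad 4\ \text{ if } n\equiv2\!\!\pmod 4 .
\]
If $A=\BZ$, the minimum is attained by a RAAG.
\end{theorem}

Since vertex groups may themselves be graph products, Theorem \ref{main} can be iterated. Let $\CC$ be the class of graphs all of whose prime induced subgraphs are chordal. These are the graphs built from chordal graphs by repeatedly substituting graphs for vertices, known as weak bipolarizable graphs \cite{Ol}. The corresponding RAAGs include all coherent ones \cite{Dr}, in particular those of \cite{BJN10}. They are closed under free and direct products, so they may be incoherent and of any dimension.

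\begin{theorem}\label{raag}
There is an algorithm which, given $\Gamma\in\CC$ and any finite graph $\Delta$, decides whether $\GG(\Gamma)$ and $\GG(\Delta)$ are commensurable. If they are, then $\Delta\in\CC$.
\end{theorem}

The proof of Theorem \ref{main} has three steps.
\begin{itemize}
\item In Section \ref{sec:system} we show that a commensuration matches the vertex groups, modulo the groups that dominate them, and we count orbits to obtain a solution of $S(G,G')$. The counting follows \cite{CKZ1,CKZ2} and takes place in a version of the extension graph of \cite{KK}. Maximal joins have been used to recognise the structure of graph products in \cite{AGM,EH1}; see also \cite{EH2} for isomorphisms. Here primeness replaces the conditions on links and stars.
\item In Section \ref{sec:covers} we turn any solution into commensurations. We glue local covers, as in \cite{Le,BJN09} and as proposed in \cite{CKZ2}. The key point is that two commensurations of each flexible vertex group, one of very small and one of very large ratio, are enough.
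\item In Section \ref{sec:quot} we extract the invariant by the Perron--Frobenius theorem. It is a weighted analogue of the degree refinement of \cite{Le} and the bisimilarity graphs of \cite{BN}.
\end{itemize}
Theorem \ref{raag} is proved in Section \ref{sec:raag}, and Theorems \ref{paths} and \ref{diam} in Section \ref{sec:paths}.

\subsection{Related problems and further research}
Chordality cannot be dropped from the criterion. Definition \ref{system} makes sense for the RAAGs of two cycles of lengths at least $5$, and it has the solution equal to $1$ on matchings of edges and to $2$ on matchings of vertices. Yet these groups are commensurable only if the lengths agree \cite[Theorem 1.6]{EH1}.

Residual finiteness is used only to provide proper subgroups of finite index in Section \ref{sec:covers}. We do not treat vertex groups with torsion.

\begin{question}
Is there an analogue of Theorem \ref{main} in which finite vertex groups are allowed?
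\end{question}

\section{Systems of equations associated to graph products}\label{sec:system}

Cliques may be empty. For a set $\Lambda$ of vertices, $\lk\Lambda$ is the subgraph induced on the vertices adjacent to all of $\Lambda$, and $G_\Lambda$ is the subgroup generated by the $G_v$, $v\in\Lambda$.

Let $\II(A,B)$ be the set of ratios of commensurations from $A$ to $B$. Ratios are unchanged by restriction and multiply under composition. Hence $\II(A,A)$ is a subgroup of $\BQ_{>0}$, and $\II(A,B)$, if non-empty, is a coset of both $\II(A,A)$ and $\II(B,B)$. In particular rigidity is a commensurability invariant. Choosing a reference group in each class, we assign to rigid groups positive rational \emph{volumes} $\mu(A)$ such that $\II(A,B)=\{\mu(A)/\mu(B)\}$ whenever $A$ and $B$ are commensurable.

\subsection{Nodes and the clique splitting}\label{sec:nodes}
Let $G$ be a graph product of admissible groups over a prime chordal graph $\Gamma_0$. A vertex is \emph{outer} if its link is a clique, and \emph{inner} otherwise. Two outer vertices are never adjacent, since they would form a module. By the theorems of Grushko and Stallings, an outer vertex group is a finite free product of one-ended groups and copies of $\BZ$. We replace each outer vertex by pairwise non-adjacent vertices with the same link, one for each free factor. This presents $G$ as a graph product over a chordal graph $\Gamma$.

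For use in Section \ref{sec:raag} we also allow the \emph{degenerate case}, where $\Gamma$ has at least two vertices and no edges, and each vertex group is admissible and is either one-ended or cyclic.

For a clique $K$ of $\Gamma$, put
\[
D(K)=(\text{number of connected components of }\lk K)-1,\qquad d(K)=|D(K)|.
\]
Thus $D(K)=-1$ if and only if $K$ is maximal. We call $K$ a \emph{separator} if $D(K)>0$; its vertices are then inner. An outer vertex is \emph{free} if its group is $\BZ$ and its link is a separator. All other vertices are \emph{essential}, and a clique is essential if its vertices are. A \emph{node} is an essential clique with $D\ne0$.

\begin{lemma}\label{tree}
There is a tree with some loops attached, $T$, whose vertices and edges are labelled by nodes, with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item The label of an edge is a separator contained in the labels of its ends. The group $G$ is the fundamental group of the graph of groups with groups $G_K$ and the natural inclusions.
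\item For every essential clique $S$, the cells whose label contains $S$ form a non-empty connected subgraph $T_S$.
\item For a node $K$, let $T_{>K}$ consist of the cells whose label properly contains $K$. Then $\chi(T_K)-\chi(T_{>K})=-D(K)$. A vertex labelled by a separator carries a loop with the same label.
\end{enumerate}
\end{lemma}
\begin{proof}
The maximal cliques of a chordal graph are the vertices of a tree in which those containing any given vertex span a subtree \cite{Gav}. Label each edge by the intersection of its ends. Comparing presentations shows that $G$ is the corresponding tree product.

For a non-maximal clique $K$, the cells whose label properly contains $K$ form the union of the subtrees of the cliques $K\cup\{v\}$, $v\in\lk K$. Two of these subtrees meet exactly when the two vertices are adjacent. So the union has $D(K)+1$ components, and exactly $D(K)$ edges have label $K$. Finally, for each free vertex $z$, replace the vertex labelled $\lk z\cup\{z\}$ by a vertex and a loop, both labelled $\lk z$.
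\end{proof}

By (iii), every node labels a cell. So (ii) gives the following fact, which we use repeatedly.
\begin{equation}\tag{$*$}\label{chain}
\text{The nodes containing a given essential clique are connected by inclusions.}
\end{equation}

\subsection{The linear system}
Let $G'$, with graph $\Delta$, be a second group of the same kind. A \emph{matching} is a bijection $\sigma\colon K\to K'$ from a node of $\Gamma$ to a node of $\Delta$ with two properties: $G_v$ is commensurable to $G'_{\sigma(v)}$ for all $v\in K$, and a subset of $K$ is a separator, or a maximal clique, if and only if its image is.

\begin{defn}[Linear system $S(G,G')$]\label{system}
There is an unknown $M(\sigma,S)$ for each matching $\sigma\colon K\to K'$ and each $S\subseteq K$. For all nodes $L\supseteq K$ of $\Gamma$ we impose \eqref{e1}, and for all nodes $L'\supseteq K'$ of $\Delta$ we impose \eqref{e2}:
\begin{align}
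\frac{M(\sigma,S)}{d(K)}&=\sum_{\ti\sigma\text{ with domain }L}\frac{M(\ti\sigma,S)}{d(L)},\label{e1}\\
\frac{M(\sigma,S)}{d(K')}&=\sum_{\ti\sigma\text{ with range }L'}\frac{M\bigl(\ti\sigma,\,S\cup(\ti\sigma^{-1}(L')\setminus K)\bigr)}{d(L')}.\label{e2}
\end{align}
Both sums are over matchings $\ti\sigma$ extending $\sigma$. For each $v\in K\setminus S$ with $G_v$ rigid we also impose
\begin{equation}\label{e3}
M(\sigma,S\cup\{v\})=\frac{\mu(G_v)}{\mu(G'_{\sigma(v)})}\,M(\sigma,S).
\end{equation}
A \emph{solution} is a non-zero real vector satisfying these equations such that, for each $\sigma$, the numbers $M(\sigma,S)$ are all positive or all zero. Its \emph{support} is the set of $\sigma$ for which they are positive.
\end{defn}

For RAAGs defined by trees, the unknowns are the labels $M_{ij}$ and $R_i$ of \cite[Section 2]{CKZ2}. Exchanging $G$ and $G'$, and replacing $(\sigma,S)$ by $(\sigma^{-1},\sigma(K\setminus S))$, exchanges \eqref{e1} and \eqref{e2}. The coefficients are rational, so rational solutions are dense among the solutions with a given support. By \eqref{e1}, \eqref{e2} and \eqref{chain}, the positive numbers
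\[
\deg M=\sum_{\sigma\text{ with domain }K}\frac{M(\sigma,\emptyset)}{d(K)},\qquad
\deg' M=\sum_{\sigma\text{ with range }K'}\frac{M(\sigma,\sigma^{-1}(K'))}{d(K')}
\]
do not depend on the nodes $K$ and $K'$.

\subsection{Stable parabolic subgroups}
In this subsection $G$ and $G'$ are graph products of admissible groups over the prime graphs $\Gamma_0$ and $\Delta_0$, only $\Gamma_0$ is assumed chordal, and $\varphi\colon H\to H'$ is a commensuration from $G$ to $G'$. Statements made for $G$ also hold for $G'$, unless they use chordality.

A \emph{parabolic subgroup} is a conjugate of some $G_\Lambda$. It is a \emph{clique subgroup}, or a \emph{join subgroup}, if $\Lambda$ is a clique, or a join. By \cite[Section 3]{AM}:
\begin{itemize}
\item parabolic subgroups are closed under intersection, and chains of them have bounded length;
\item those contained in $G_\Lambda$ are the parabolic subgroups of $G_\Lambda$;
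\item the normaliser of $G_\Lambda$ is $N(G_\Lambda)=G_\Lambda\times G_{\lk\Lambda}$.
\end{itemize}
We record some consequences.

Parabolic subgroups are \emph{isolated}: if $g^k\in P$ with $k\ge1$, then $g\in P$. Indeed, $g$ normalises the smallest parabolic subgroup containing $g^k$, and its second coordinate in the normaliser has finite order, while $G$ is torsion-free. In particular, if a finite index subgroup of a subgroup $U$ lies in $P$, or normalises $P$, then so does $U$.

A parabolic subgroup is the direct product of its \emph{factors}, which correspond to the components of the complement graph of $\Lambda$. Its normal parabolic subgroups are the products of factors.

A \emph{wall} is a conjugate of a vertex group. It is inner or outer according to its vertex. Two walls are \emph{adjacent} if they are distinct and commute. A \emph{chamber} is a set $\{gG_vg^{-1}\}_v$ with $g$ fixed. By the formula for normalisers, pairwise adjacent walls lie in a common chamber.

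Finally, we use \cite[Theorem 2.12]{MO}. If $\Lambda$ has at least two vertices and is not a join, then a subgroup of $G_\Lambda$ lying in no proper parabolic subgroup is virtually cyclic or acylindrically hyperbolic. Acylindrically hyperbolic groups have finite centre and are not direct products of two infinite groups \cite[Section 3.2]{MO}.

\begin{defn}
A parabolic subgroup $P$ of $G$ is \emph{stable} if $\varphi(H\cap P)=H'\cap P'$ for some parabolic subgroup $P'$ of $G'$.
\end{defn}

Since parabolic subgroups are isolated, $P'$ is unique, and $P\mapsto P'$ is a $\varphi$-equivariant order isomorphism between the stable subgroups of $G$ and of $G'$.

\begin{lemma}\label{stable}
Intersections and normalisers of stable subgroups are stable. If $P,Q$ are stable and $Q$ normalises $P$, then $PQ$ is stable. The map $P\mapsto P'$ respects these operations.

Every wall $x$ lies in a smallest stable subgroup $P(x)$. This subgroup is proper and is normalised by $N(x)$. If $x,y$ are adjacent, then $P(x)$ and $P(y)$ normalise each other.
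\end{lemma}
\begin{proof}
Intersections are clear, and $H\cap N(P)$ is the normaliser of $H\cap P$ in $H$. If $Q$ normalises $P$, then $PQ$ is the direct product of $P$ and the part of $Q$ in the second factor of $N(P)$. So it is parabolic and contains $(H\cap P)(H\cap Q)$ with finite index. The same holds for $P'Q'$, and isolation gives $(PQ)'=P'Q'$.

Hence $P(x)$ exists. It is normalised by $H\cap N(x)$, and so by $N(x)$. If $y$ is adjacent to $x$, then $y$ lies in the stable subgroup $N(P(x))$, and so does $P(y)$.

Since the graph is connected, $x$ lies in a maximal join subgroup $J$, and $J\ne G$. The group $\varphi(H\cap J)$ is virtually a direct product of two infinite groups. By \cite{MO} it lies in a join subgroup or in a wall, and hence in a join subgroup $J'$. In the same way $\varphi^{-1}(H'\cap J')$ lies in a join subgroup. This contains $J$, so it equals $J$. Thus $J$ is stable and $P(x)\ne G$.
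\end{proof}

Let $F(x)$ be the factor of $P(x)$ containing $x$. The next lemma is the main use of primeness.

\begin{lemma}\label{factor}
\begin{enumerate}[label=\rm(\roman*)]
\item Distinct walls $x,y$ of one chamber have $F(x)\ne F(y)$.
\item Let $P_0\trianglelefteq P$ be stable. Let $a,b\le P$ be distinct non-adjacent walls of one chamber such that $P_0$ normalises $P(a)$ and $P(b)$. Then there are infinitely many stable subgroups between $P_0$ and $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $E$ be the set of walls $y$ of the chamber with $F(y)=F(x)$. Suppose that a wall $z\notin E$ of the chamber is adjacent to $y\in E$. Then $F(y)$ and $F(z)$ are distinct factors of $P(y)P(z)$, so they commute, and $z$ is adjacent to all of $E$. Thus $E$ is a module. It is proper because $F(x)\ne G$. Hence $E=\{x\}$.

(ii) Suppose there are finitely many. They are permuted by $H\cap P$, so each is normal in $P$. Then $P(a)\trianglelefteq P_0P(a)\trianglelefteq P$, so $F(a)$ is the factor of $P$ containing $a$. The same holds for $b$. Since $a$ and $b$ do not commute, $F(a)=F(b)$, contradicting (i).
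\end{proof}

\begin{prop}\label{inner}
For every inner wall $x$, the group $P(x)$ is a clique subgroup. Its walls $y$ are inner and satisfy $N(x)\le N(y)$, and the product $P^-(x)$ of those other than $x$ is stable. There is a $\varphi$-equivariant bijection $x\mapsto x'$ between the inner walls of $G$ and of $G'$ which preserves adjacency in both directions and satisfies
\[
P(x)'=P(x'),\qquad P^-(x)'=P^-(x').
\]
Moreover, $\Delta_0$ is chordal.
\end{prop}
\begin{proof}
By Lemma \ref{factor}(ii) with $P_0=1$, a stable subgroup is a clique subgroup if and only if it contains finitely many stable subgroups. So $P\mapsto P'$ preserves this property in both directions.

Let $x$ be an inner wall of either group. Applying Lemma \ref{factor}(ii) to two non-adjacent neighbours of $x$, we find infinitely many stable subgroups between $P(x)$ and its normaliser. On the other hand, $\Gamma_0$ has no induced square, so the link of a non-clique in $\Gamma_0$ is a clique. Hence there are only finitely many parabolic subgroups between a non-clique parabolic subgroup of $G$ and its normaliser. It follows that $P(x)$ is a clique subgroup, whichever group $x$ belongs to.

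Now let $x$ be any wall for which $P(x)$ is a clique subgroup. Each wall $y\le P(x)$ is a factor of $P(x)$, so $N(x)=N(P(x))\le N(y)$. If $y\ne x$, then $x\not\le P(y)$. Otherwise $N(x)=N(y)$, and two adjacent vertices would have the same star and form a module. So $P^-(x)$ is the product of these groups $P(y)$, and it is the largest proper stable subgroup of $P(x)$.

Choose a wall $x'$ in $P(x)'$ but not in $P^-(x)'$. Then $P(x')=P(x)'$, so $P^-(x')=P^-(x)'$ and $x'$ is unique. The wall $x$ is inner exactly when $N(x)=N(P(x))$ is not a clique subgroup. Distinct such walls $x,y$ are adjacent exactly when $P(y)\le N(P(x))$. Both conditions are preserved, so we obtain the bijection.

An induced cycle of length at least $4$ in $\Delta_0$ consists of inner vertices, so it gives an induced cycle of inner walls of $G$. Each inner wall of $G$ fixes a subtree of the Bass--Serre tree of the splitting in Lemma \ref{tree}. Two such subtrees meet exactly when the walls lie in a common clique subgroup, that is, when they are equal or adjacent. Intersection graphs of subtrees are chordal \cite{Gav}, so there is no such cycle.
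\end{proof}

\subsection{The reduced extension graph}
We now pass to the graphs $\Gamma$ and $\Delta$ of Section \ref{sec:nodes}; the inner walls do not change. What follows also applies when both graphs are degenerate, in which case there are no inner walls.

The \emph{reduced extension graph} $X$ has as vertices the conjugates of the essential vertex groups, with adjacency as before. Each clique $K$ of $X$ is conjugate to a unique essential clique of $\Gamma$, its \emph{type}, from which it inherits the numbers $D,d$ and the property of being a node. Let $\gen K$ be the product of its walls. The normaliser $N(K)$ of $\gen K$ is the stabiliser of $K$ in $G$. Let $e(K)$ be the index of the image of $H\cap N(K)$ in $N(K)/\gen K$. Define $X'$ in the same way for $G'$.

For an outer wall $z$ of $X$, we now let $P^-(z)$ be the product of the walls adjacent to $z$, and put $P(z)=z\times P^-(z)$. A clique $K$ is \emph{closed} if $P(x)\le\gen K$ for all $x\in K$. For inner $x$, each wall of $P^-(x)$ is inner and is adjacent to all the other neighbours of $x$. It follows that separators, maximal cliques and links of outer walls are closed.

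\begin{lemma}\label{kurosh}
The bijection of Proposition \ref{inner} extends to a $\varphi$-equivariant isomorphism $X\to X'$ under which $\varphi$ maps $H\cap P(x)$ onto $H'\cap P(x')$ and $H\cap P^-(x)$ onto $H'\cap P^-(x')$. If $K$ is closed, then so is its image $K'$, we have $\varphi(H\cap\gen K)=H'\cap\gen{K'}$, and
\begin{equation}\label{euler}
e(K)D(K)=e(K')D(K').
\end{equation}
\end{lemma}
\begin{proof}
Let $K$ be a closed clique of inner walls. Then $\gen K$ is the product of the $P(x)$, $x\in K$, so it is stable, $\gen K'=\gen{K'}$, and $K'$ is closed. After conjugating, $K$ and $K'$ are cliques of $\Gamma$ and $\Delta$. Then $\varphi$ induces an isomorphism $\psi\colon U\to U'$ between subgroups of indices $e(K)$ and $e(K')$ in $G_{\lk K}$ and $G'_{\lk K'}$.

The group $G_{\lk K}$ is the free product of the groups $G_C$, where $C$ runs over the components of $\lk K$. These are of three kinds:
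\begin{enumerate}[label=(\Alph*)]
\item $C$ contains an inner vertex;
\item $C$ is one outer vertex, with link $K$ and one-ended group;
\item $C$ is one outer vertex, with link $K$ and group $\BZ$.
\end{enumerate}
For $C$ of kind (A), the inner vertices of $C$ span a connected subgraph, and every other vertex of $C$ has a neighbour in it. So the inner walls in $G_C$ span a connected graph. Walls in different conjugates of free factors do not commute. Hence the conjugates of factors of kind (A) are the stabilisers of the components of the graph of inner walls adjacent to all of $K$. By Proposition \ref{inner}, $\psi$ matches their intersections with $U$ and $U'$.

If $F$ is a conjugate of a factor of kind (B), then $\psi(U\cap F)$ is one-ended, so it lies in a conjugate of a non-cyclic factor. That factor is not of kind (A), since those are already matched and distinct conjugates of free factors intersect trivially. By symmetry, $\psi$ also matches the conjugates of factors of kind (B). This defines $z'$ for every one-ended outer wall $z$ with link $K$.

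Let $f$ be the number of $U$-conjugacy classes of conjugates of factors of kinds (A) and (B). The quotient of $U$ by its intersections with all of these is free, say of rank $r$. Both $f$ and $r$ are preserved by $\psi$. Write $G_{\lk K}$ as a graph of groups with a trivial central vertex, one edge for each factor of kind (A) or (B), and one loop for each factor of kind (C). The induced graph for $U$ has $e(K)+f$ vertices, $e(K)(D(K)+1)$ edges and rank $r$. So $e(K)D(K)=f+r-1$, which proves \eqref{euler}.

An essential outer wall $z\cong\BZ$ with link $K$ occurs exactly when there are no factors of kinds (A) and (B) and $D(K)=0$. This condition is preserved, and such a wall is unique, so this defines $z'$ in the remaining case. By construction $\varphi$ respects $P(z)$ and $P^-(z)$. Finally, a closed clique containing an outer wall $z$ is the star of $z$. It is maximal, and so is its image, so both sides of \eqref{euler} equal $-1$.
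\end{proof}

\subsection{Solutions from commensurations}

\begin{prop}\label{necessary}
The system $S(G,G')$ has a solution $M$ with $\deg M=[G:H]$ and $\deg'M=[G':H']$.
\end{prop}
\begin{proof}
For a wall $x$ of $X$, the map $\varphi$ induces a commensuration from $P(x)/P^-(x)\cong x$ to $x'$. Let $\lambda(x)$ be its ratio, and put $\lambda(S)=\prod_{x\in S}\lambda(x)$. These numbers are $H$-invariant.

For a closed clique $K$, the commensuration from $\gen K$ to $\gen{K'}$ has ratio $\lambda(K)$. To see this, choose $x\in K$ with $P(x)$ maximal. Then $K\setminus\{x\}$ is closed, and the commensuration induced on $\gen K/\gen{K\setminus\{x\}}$ extends the one on $P(x)/P^-(x)$. Now use induction.

Put $\vol(K)=[N(K):H\cap N(K)]=e(K)\,[\gen K:H\cap\gen K]$, and define $\vol(K')$ likewise. By Lemma \ref{kurosh}, separators go to separators and maximal cliques to maximal cliques, and for every node $K$ of $X$,
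\begin{equation}\label{vol}
d(K')\vol(K')=\lambda(K)\,d(K)\vol(K).
\end{equation}
So every node of $X$ determines a matching from its type to the type of its image. Define
\[
M(\sigma,S)=\sum_K d(K)\vol(K)\lambda(K_S),
\]
where $K$ runs over the $H$-orbits of nodes of $X$ which determine $\sigma$, and $K_S\subseteq K$ is the subset of type $S$.

Let $K$ be a clique of $X$. The group $N(K)$ acts transitively on the cliques $L\supseteq K$ of any given type, with stabilisers $N(L)$. Hence the numbers $\vol(L)$, summed over the $(H\cap N(K))$-orbits of such $L$, add up to $\vol(K)$. This gives \eqref{e1} and, for $K=\emptyset$, the value of $\deg M$. By \eqref{vol}, the summand in $M(\sigma,S)$ equals $d(K')\vol(K')/\lambda(K\setminus K_S)$. So the same argument in $X'$ gives \eqref{e2} and $\deg'M$. Equation \eqref{e3} holds because a commensuration between rigid groups has only one possible ratio. The positivity condition is clear.
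\end{proof}

\section{Construction of isomorphic finite index subgroups}\label{sec:covers}

This section is devoted to the converse.

\begin{prop}\label{sufficient}
Let $M$ be a rational solution of $S(G,G')$. Then $G$ and $G'$ are commensurable, and $\deg'M/\deg M$ is a weighted mean of finitely many elements of $\II(G,G')$.
\end{prop}

\subsection{Choice of local commensurations}
Consider the pairs $(v,v')$ of essential vertices of $\Gamma$ and $\Delta$ with commensurable groups. If $G_v$ is rigid, choose one commensuration from $G_v$ to $G'_{v'}$. If it is flexible, choose two, with ratios $\lambda^-<\lambda^+$; we may take $\lambda^-$ arbitrarily small and $\lambda^+$ arbitrarily large. By residual finiteness we can restrict each chosen commensuration so that its domain and range both have index at least $2$.

A \emph{state} over a matching $\sigma\colon K\to K'$ is a set $\tau$ consisting of one chosen commensuration for each pair $(v,\sigma(v))$. Let $a(\tau)$ and $a'(\tau)$ be the products of the indices of their domains and of their ranges. For $S\subseteq K$, let $\lambda_\tau(S)$ be the product of their ratios over $v\in S$.

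\begin{lemma}\label{moments}
There are unique rational numbers $s(\tau)$ such that
\[
M(\sigma,S)=\sum_{\tau\text{ over }\sigma}s(\tau)\lambda_\tau(S)\qquad\text{for all }\sigma,S.
\]
If all $\lambda^-$ are small enough and all $\lambda^+$ are large enough, then $s(\tau)\ge0$ for all $\tau$.
\end{lemma}
\begin{proof}
By \eqref{e3}, it suffices to consider sets $S$ of flexible vertices. For fixed $\sigma$ we then have a square system, whose matrix is a tensor product of the invertible matrices $\left(\begin{smallmatrix}1&1\\ \lambda^-&\lambda^+\end{smallmatrix}\right)$. If $\sigma$ is outside the support, then $s(\tau)=0$. Otherwise, divide the second column of each matrix by $\lambda^+$. The resulting matrices tend to the identity, and the vector $M(\sigma,\cdot)$ is fixed and strictly positive. So the solution is eventually positive.
\end{proof}

Fix such a choice. For $\tau$ over $\sigma\colon K\to K'$, put
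\[
n(\tau)=\frac{s(\tau)}{d(K)a(\tau)},\qquad n'(\tau)=\frac{s(\tau)}{d(K')a(\tau)}.
\]
After scaling $M$, these are integers. Substitute Lemma \ref{moments} into \eqref{e1} and \eqref{e2} and use the uniqueness in that lemma. For nodes $L\supseteq K$ and $L'\supseteq K'$ we obtain
\begin{equation}\label{glue}
n(\tau)=\sum_{\substack{\ti\tau\supseteq\tau\\ \text{with domain }L}}n(\ti\tau)\frac{a(\ti\tau)}{a(\tau)},\qquad
n'(\tau)=\sum_{\substack{\ti\tau\supseteq\tau\\ \text{with range }L'}}n'(\ti\tau)\frac{a'(\ti\tau)}{a'(\tau)}.
\end{equation}
By definition we also have
\begin{equation}\label{same}
D(K)n(\tau)=D(K')n'(\tau).
\end{equation}
We discard the states with $s(\tau)=0$. By \eqref{glue}, the restriction of a remaining state to a node also remains.

\subsection{Construction of the covers}
We build a finite graph $Y$ mapping to the graph $T$ of Lemma \ref{tree}. Over each cell with label $K$, and for each state $\tau$ with domain $K$, take $n(\tau)$ cells with label $\tau$. Consider an end of an edge of $T$ with label $K$, at a vertex with label $L$. We attach the corresponding ends in $Y$ so that each vertex with label $\ti\tau$ receives exactly $a(\ti\tau)/a(\tau)$ of them, all with label $\tau=\ti\tau|_K$. This is possible by \eqref{glue}.

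Let $Y_{\ge\tau}$ and $Y_{>\tau}$ be the subgraphs formed by the cells whose label contains, respectively properly contains, $\tau$. If $\tau$ has domain $K$, every edge of $T_K$ lifts at every vertex of $Y_{\ge\tau}$ lying over one of its ends. So each component of $Y_{\ge\tau}$ maps onto $T_K$. Similarly, each component of $Y_{>\tau}$ maps onto a component of $T_{>K}$.

\begin{lemma}\label{connected}
The attachments can be chosen so that $Y_{\ge\tau}$ is connected whenever the domain $K$ of $\tau$ is a separator.
\end{lemma}
\begin{proof}
We treat the states in order of decreasing size, so $Y_{>\tau}$ is already built. If $T$ has a loop with label $K$, arrange the $n(\tau)$ edges over it with label $\tau$ in a single cycle. Every component of $Y_{\ge\tau}$ meets this cycle.

Otherwise, choose an edge $\epsilon$ of $T$ with label $K$. Its ends lie in different components of $T_{>K}$. Every component of $Y_{>\tau}$ over these two receives at least two ends of edges over $\epsilon$ with label $\tau$, since all chosen indices are at least $2$. Collapsing these components gives a bipartite multigraph of minimum degree at least $2$, so each of its components contains a cycle. If it is disconnected, take an edge on a cycle and an edge in another component, and exchange their ends on one side. This is an allowed attachment with fewer components. So we can make the multigraph connected, and then $Y_{\ge\tau}$ is connected.
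\end{proof}

For each chosen commensuration $p$, let $B_p$ be a pointed classifying complex for its domain, and put $B_\tau=\prod_{p\in\tau}B_p\subseteq\prod_pB_p$. Define
\[
Z(Y)=\bigcup_\tau\, Y_{\ge\tau}\times B_\tau\ \subseteq\ Y\times\prod_pB_p .
\]
This is a graph of spaces over $Y$ whose attaching maps are coordinate inclusions.

\begin{lemma}\label{cover}
The space $Z(Y)$ is homotopy equivalent to a possibly disconnected cover, of degree $\deg M$, of a complex with fundamental group $G$.
\end{lemma}
\begin{proof}
Take pointed classifying complexes $B_v$ for the $G_v$, and form the graph of spaces over $T$ with spaces $B_K=\prod_{v\in K}B_v$. We may take each $B_p$ to be a cover of the corresponding $B_v$. Let $\ti\tau$ have domain $L\supseteq K$, and let $\tau=\ti\tau|_K$. The preimage of $B_K$ in $B_{\ti\tau}$ consists of $a(\ti\tau)/a(\tau)$ copies of $B_\tau$, and the inclusion of each is homotopic to the coordinate inclusion. Attaching the edge cylinders along these copies, one to each, does not change the homotopy type and gives a cover. Its degree is the sum of $n(\tau)a(\tau)$ over the states with a fixed domain, which is $\deg M$.
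\end{proof}

In the same way, the numbers $n'(\tau)$ give a graph $Y'$ over the graph associated to $\Delta$, labelled by the same states. Since each $p$ is an isomorphism, $B_p$ also classifies its range. So $Z(Y')$ is homotopy equivalent to a cover of degree $\deg'M$ of a complex with fundamental group $G'$.

\subsection{Isomorphism between the subgroups}
We construct a map $f\colon Y\to Y'$ which restricts to a homotopy equivalence $Y_{\ge\tau}\to Y'_{\ge\tau}$ for every $\tau$, again in order of decreasing size.

We use the gluing lemma for CW complexes: a map of unions which is a homotopy equivalence on both pieces and on their intersection is a homotopy equivalence. Let $\mathcal U$ be a set of states already treated which is closed under passing to larger states, and let $Y_{\mathcal U}$ be the union of the cells with labels in $\mathcal U$. If $\tau$ is minimal in $\mathcal U$, then
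\[
Y_{\mathcal U}=Y_{\mathcal U\setminus\{\tau\}}\cup Y_{\ge\tau},\qquad Y_{\mathcal U\setminus\{\tau\}}\cap Y_{\ge\tau}=Y_{>\tau}.
\]
By induction on $|\mathcal U|$, the map $f$ is a homotopy equivalence $Y_{\mathcal U}\to Y'_{\mathcal U}$.

Let $\tau$ be the next state, lying over $K\to K'$. If $K$ is maximal, then $Y_{\ge\tau}$ and $Y'_{\ge\tau}$ both consist of $n(\tau)=n'(\tau)$ points, and we choose a bijection. Otherwise both graphs are connected, and $f\colon Y_{>\tau}\to Y'_{>\tau}$ is a homotopy equivalence. By Lemma \ref{tree}(iii) and \eqref{same},
\[
\chi(Y_{\ge\tau})-\chi(Y_{>\tau})=-D(K)n(\tau)=\chi(Y'_{\ge\tau})-\chi(Y'_{>\tau}).
\]
Relative to a subgraph, a finite connected graph is homotopy equivalent to that subgraph together with a new vertex, one edge from it to each component, and some loops at it. The displayed equality shows that the number of loops is the same on both sides. So $f$ extends to a homotopy equivalence $Y_{\ge\tau}\to Y'_{\ge\tau}$.

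Now apply the same induction on $\mathcal U$ to the pieces $Y_{\ge\tau}\times B_\tau$, which are attached along $Y_{>\tau}\times B_\tau$. It shows that $f\times\mathrm{id}\colon Z(Y)\to Z(Y')$ is a homotopy equivalence. By Lemma \ref{cover}, each component gives a commensuration from $G$ to $G'$. The indices add up to $\deg M$ in $G$ and to $\deg'M$ in $G'$. This proves Proposition \ref{sufficient}.\qed

Together with Propositions \ref{inner} and \ref{necessary}, this proves the equivalence of (a) and (b) in Theorem \ref{main}. It also gives the following.

\begin{corollary}\label{ratios}
The set $\II(G,G')$ is empty if $S(G,G')$ has no solution. It equals $\{\rho\}$ if solutions exist and all satisfy $\deg'M/\deg M=\rho$. Otherwise it is infinite.
\end{corollary}

\section{Weighted quotients}\label{sec:quot}

\subsection{Balanced colourings}
A \emph{tuple} is an essential clique with an ordering of its vertices. For a list $I$ of distinct positions in a tuple $K$, let $K_I$ be the tuple of vertices in these positions. Sets of positions are listed in increasing order, and $\bar I$ denotes the complementary set. A tuple $L$ \emph{extends} $K$ if $K$ is an initial segment of $L$.

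\begin{defn}[Colouring]
A \emph{colouring} $c$ is a partition of the tuples into colours such that $c(K)=c(K_1)$ implies the following.
\begin{enumerate}[label=(C\arabic*)]
\item The tuples $K$ and $K_1$ have the same length, and the groups in corresponding positions are commensurable. If one is a separator, or a maximal clique, then so is the other. Moreover $c(K_I)=c((K_1)_I)$ for all lists $I$.
\item Whenever $L$ extends $K$, some tuple of colour $c(L)$ extends $K_1$.
\end{enumerate}
\end{defn}

By (C1), the notation $\kappa_I$ and the word ``extends'' make sense for colours $\kappa$.

\begin{defn}[Weighted quotient]
A \emph{weight} is a positive real function $\omega$ on essential cliques such that adding a vertex $v$ with $G_v$ rigid multiplies $\omega$ by $\mu(G_v)$. It is \emph{balanced} for $c$ if the following holds whenever $\ti\kappa$ extends $\kappa$, both are colours of nodes, and $I$ is a set of positions of $\kappa$. There is a number $\beta$ such that every $K$ of colour $\kappa$ satisfies
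\begin{equation}\label{balance}
\sum_{\substack{L\text{ extends }K\\ c(L)=\ti\kappa}}d(L)\,\omega(L\setminus K_I)=\beta\, d(K)\,\omega(K\setminus K_I).
\end{equation}
The \emph{weighted quotient} of such a pair $(c,\omega)$ is the set of colours, with the data listed in (C1), together with the function
\[
W(\kappa,I)=\sum_{c(K)=\kappa}d(K)\,\omega(K_I)\,\omega(K_{\bar I})
\]
defined for colours $\kappa$ of nodes.

A \emph{scaling} is a positive function $u$ on colours which is unchanged by reordering and by deleting a rigid vertex. Two weighted quotients are \emph{proportional} if their colours can be identified, respecting the data in (C1), so that for some scaling $u$,
\[
W'(\kappa,I)=u(\kappa_I)\,u(\kappa_{\bar I})\,W(\kappa,I).
\]
\end{defn}

Note that $W(\kappa,I)=W(\kappa,\bar I)$, and that adding a rigid position to $I$ does not change $W$. Multiplying \eqref{balance} by $\omega(K_I)$ and summing over $K$ gives $\beta=W(\ti\kappa,I)/W(\kappa,I)$. Multiplying $\omega$ by a scaling keeps it balanced, and changes $W$ as in the definition of proportionality.

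\begin{lemma}\label{weight}
Any two balanced weights for the same colouring give proportional quotients.
\end{lemma}
\begin{proof}
Let $\omega_1,\omega_2$ give $W_1,W_2$, and put $W_{12}(\kappa,I)=\sum_{c(K)=\kappa} d(K)\omega_1(K_I)\omega_2(K_{\bar I})$. By \eqref{balance} for $\omega_2$, the quotient $W_{12}/W_2$ is the same at $(\kappa,I)$ and at $(\ti\kappa,I)$. By \eqref{chain} and (C2), it is therefore of the form $t(\kappa_I)$, and $t$ is a scaling. Similarly $W_{12}/W_1=t'(\kappa_{\bar I})$ for a scaling $t'$. Hence $W_1/W_2$ equals $t(\kappa_I)/t'(\kappa_{\bar I})$ and, by symmetry in $I$ and $\bar I$, also $t(\kappa_{\bar I})/t'(\kappa_I)$. Take $u=\sqrt{t/t'}$.
\end{proof}

\subsection{From quotients to solutions and back}

\begin{prop}\label{tosol}
If $G$ and $G'$ have proportional weighted quotients, then $S(G,G')$ has a solution whose support consists of all colour-preserving matchings.
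\end{prop}
\begin{proof}
After rescaling $\omega'$ we have $W'=W$. For tuples $K,K'$ of the same node colour $\kappa$, the order-preserving bijection $\sigma$ is a matching. Put
\[
M(\sigma,K_I)=\frac{d(K)\,d(K')\,\omega(K_I)\,\omega'(K'_{\bar I})}{W(\kappa,I)} .
\]
This is independent of the ordering. On all other matchings put $M=0$. Equation \eqref{e3} holds by the definition of a weight. Let $L$ be a node of colour $\ti\kappa$ extending $K$. By \eqref{balance} for $\omega'$, the right-hand side of \eqref{e1} is
\[
\frac{\omega(K_I)}{W(\ti\kappa,I)}\sum_{\substack{L'\text{ extends }K'\\ c(L')=\ti\kappa}}d(L')\,\omega'(L'\setminus K'_I)
=\frac{\omega(K_I)\,d(K')\,\omega'(K'_{\bar I})}{W(\kappa,I)}=\frac{M(\sigma,K_I)}{d(K)} .
\]
If $\sigma$ does not preserve colours, both sides of \eqref{e1} vanish. Equation \eqref{e2} follows by symmetry.
\end{proof}

Given a solution $M$, call a tuple $S$ of $\Gamma$ and a tuple $S'$ of $\Delta$ \emph{related} if some matching in the support carries $S$ to $S'$ in order.

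\begin{prop}\label{toquot}
The connected components of this relation define colourings of $\Gamma$ and $\Delta$ with the same set of colours. They admit balanced weights, and the resulting quotients are proportional.
\end{prop}
\begin{proof}
Choose nodes $K\supseteq S$ and $K'\supseteq S'$, and put
\[
R(S,S')=\sum_{\sigma\text{ with domain }K}\frac{M(\sigma,S)}{d(K)},\qquad
R'(S',S)=\sum_{\sigma\text{ with range }K'}\frac{M(\sigma,\sigma^{-1}(K')\setminus S)}{d(K')},
\]
where both sums are over matchings carrying $S$ to $S'$. By \eqref{e1}, \eqref{e2} and \eqref{chain}, these numbers do not depend on $K$ and $K'$. Each is positive exactly when $S$ and $S'$ are related. So if they are related, a witnessing matching can be found on any node containing $S$, and onto any node containing $S'$. This gives (C2). Since the empty tuples are related, it also shows that every tuple is related to some tuple. Condition (C1) follows from the definition of a matching.

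Let $\kappa$ be a colour with only flexible vertices. On the tuples of $\Gamma$ of colour $\kappa$, the matrix $RR'$ is non-negative and irreducible. By the Perron--Frobenius theorem it has a unique positive eigenvector $\omega$ with sum $1$; let $\rho(\kappa)$ be the eigenvalue. By uniqueness, $\omega$ does not depend on the ordering of a tuple. Put $\omega'=R'\omega$, so that $R\omega'=\rho(\kappa)\omega$. Extend $\omega,\omega'$ to weights, and $\rho$ to a scaling.

For ordered nodes $K,K'$, write $M_I(K,K')=M(\sigma,K_I)$ if the order-preserving bijection $\sigma$ is a matching, and $M_I(K,K')=0$ otherwise. On each node colour $\kappa$ we have
\begin{equation}\label{eigen}
\begin{split}
\sum_{K'}M_I(K,K')\,\omega'(K'_I)&=\rho(\kappa_I)\,d(K)\,\omega(K_I),\\
\sum_{K}M_I(K,K')\,\omega(K_{\bar I})&=d(K')\,\omega'(K'_{\bar I}).
\end{split}
\end{equation}
Indeed, the first identity is $R\omega'=\rho\omega$ when $I$ is flexible, and the second is $R'\omega=\omega'$ when $\bar I$ is flexible. The general case follows from \eqref{e3}. Evaluating $\sum_{K,K'}M_I(K,K')\omega(K_{\bar I})\omega'(K'_I)$ in both ways gives $W'(\kappa,I)=\rho(\kappa_I)W(\kappa,I)$. Replacing $I$ by $\bar I$ shows that $\rho(\kappa_I)=\rho(\kappa_{\bar I})$. So $u=\sqrt\rho$ is the required scaling.

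It remains to prove balance. Put
\[
E_I(K,K')=M_I(K,K')/d(K),\qquad E'_I(K',K)=M_{\bar I}(K,K')/d(K').
\]
Let $L$ and $L'$ be ordered nodes and let $I$ be a set of positions of $K$. Equations \eqref{e1} and \eqref{e2} say that
\begin{equation}\label{inter}
\sum_{L'\text{ extends }K'}E_I(L,L')=E_I(K,K'),\qquad
\sum_{L\text{ extends }K}E'_I(L',L)=E'_I(K',K),
\end{equation}
where $L$ extends $K$ in the first identity and $L'$ extends $K'$ in the second.

By \eqref{eigen}, the vector $b(K)=d(K)\omega(K\setminus K_I)$ is a positive left eigenvector of the irreducible matrix $E_IE'_I$ on the colour $\kappa$. Let $\ti b$ be the corresponding vector on a node colour $\ti\kappa$ extending $\kappa$. By \eqref{inter}, the vector whose entry at $K$ is $\sum_{L\text{ extends }K}\ti b(L)$ is again a left eigenvector of $E_IE'_I$. It is positive by (C2), so it is a multiple of $b$. This is \eqref{balance}. The argument for $\omega'$ is the same, using $E'_IE_I$.
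\end{proof}

\subsection{The minimal quotient}
The colouring in which all tuples have different colours admits a balanced weight. For each colouring that admits one, Proposition \ref{tosol} gives a solution of $S(G,G)$. By (C2), this solution relates any two tuples of the same colour. Let $M_G$ be the sum of these finitely many solutions. By Proposition \ref{toquot}, it defines a colouring $c_G$ which admits a balanced weight and is coarser than every other such colouring.

\begin{defn}
The \emph{minimal weighted quotient} of $G$ is the weighted quotient given by $c_G$. By Lemma \ref{weight}, it is well defined up to proportionality.
\end{defn}

\begin{proof}[End of the proof of Theorem \ref{main}]
Proposition \ref{tosol} shows that (c) implies (b). For the converse, note that solutions can be composed. If $M$ solves $S(G,G')$ and $N$ solves $S(G',G'')$, put
\[
(M*N)_I(K,K'')=\sum_{K'}M_I(K,K')\,N_I(K',K'')/d(K').
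\]
The matrices $E_I$ and $E'_I$ of $M*N$ are products of those of $M$ and $N$, so they satisfy \eqref{inter}. Equation \eqref{e3} and the positivity condition are clear. Thus $M*N$ solves $S(G,G'')$, and its relation on tuples is the composite of the two relations.

If $M$ solves $S(G,G')$, the colourings defined by $M_G*M*M_{G'}$ are therefore at least as coarse as $c_G$ and $c_{G'}$. So they are equal to $c_G$ and $c_{G'}$, and Proposition \ref{toquot} gives (c).
\end{proof}

\section{Commensurability of RAAGs}\label{sec:raag}

\begin{proof}[Proof of Theorem \ref{raag}]
Let $G=\GG(\Gamma)$ and $G'=\GG(\Delta)$. By induction on the number of vertices of $\Gamma$, we decide whether $\II(G,G')$ is empty, infinite or a single number, and in the last case we compute that number. If $\Gamma$ has one vertex, this is trivial.

Using the join decompositions, write $G=\BZ^k\times G_1\times\dots\times G_s$ and $G'=\BZ^{k'}\times G'_1\times\dots\times G'_{s'}$, where the $G_i$ and $G'_j$ are non-cyclic factors. By \cite{MO}, finite index subgroups of these factors have trivial centre and are not generated by two non-trivial commuting subgroups.

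A commensuration matches the centres. So $k=k'$, and it induces a commensuration $\psi\colon U\to U'$ from $\prod G_i$ to $\prod G'_j$. For fixed $j$, the projections of the groups $\psi(U\cap G_i)$ to $G'_j$ commute and generate a finite index subgroup. Hence exactly one of them, say for $i=i(j)$, is non-trivial. The map $j\mapsto i(j)$ is onto, so by symmetry $s=s'$ and it is a bijection. Thus $\psi$ restricts to a product of commensurations from $G_{i(j)}$ to $G'_j$.

It follows that $\II(G,G')$ is empty if $(k,s)\ne(k',s')$. Otherwise it is the union, over all bijections, of the products of the sets $\II(G_{i(j)},G'_j)$ and $\II(\BZ^k,\BZ^k)$. If $\Gamma$ is a join, we conclude by induction. If it is not, we may assume that $\Delta$ is not a join either. Comparing numbers of ends, we may then assume that both graphs have at least two vertices and that both are connected or both are disconnected.

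If they are disconnected, their components present $G$ and $G'$ as graph products in the degenerate case. If they are connected, their maximal proper modules present $G$ and $G'$ as graph products over prime graphs, of which the first is chordal. If the second is not chordal, the groups are not commensurable by Theorem \ref{main}.

In the remaining cases, all vertex groups of $G$, after the splitting of Section \ref{sec:nodes}, are RAAGs of smaller graphs in $\CC$. By induction we can write down $S(G,G')$. For each of the finitely many possible supports, linear programming decides whether there is a solution and whether $\deg'M/\deg M$ is constant. Corollary \ref{ratios} then describes $\II(G,G')$.

Finally, suppose that $G$ and $G'$ are commensurable. Then each direct factor, or essential vertex group, of $G'$ is commensurable to one of $G$, so its graph lies in $\CC$ by induction. The class $\CC$ contains the chordal graphs and is closed under substitution. Hence $\Delta\in\CC$.
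\end{proof}

\section{Graph products defined by paths}\label{sec:paths}

For a tree, the nodes are the inner vertices, where $d$ is the degree minus $1$, and the edges with two essential ends, where $d=1$. We write $a_0,\dots,a_n$ for the vertices of $P_n$.

\subsection{Paths with a constant vertex group}

\begin{proof}[Proof of Theorem \ref{paths}]
Let $g(A)$ be the number of factors in the Grushko decomposition of $A$. If there is a commensuration from $A$ to $B$ of ratio $\rho$, then
\begin{equation}\label{grushko}
g(A)-1=\rho\,(g(B)-1).
\end{equation}
For free products this is \eqref{euler} with $K=\emptyset$, and otherwise both sides vanish. In particular, a flexible admissible group is $\BZ$ or one-ended.

Suppose that $\GG_n(A)$ and $\GG_m(B)$ are commensurable. Fix a solution $M$ and the colourings of Proposition \ref{toquot}. Inner vertices are matched with inner vertices, so $A$ and $B$ are commensurable. If $A\cong\BZ$, then $B\cong\BZ$ and \cite[Theorem 1.1]{CKZ2} applies. Assume that $A\not\cong\BZ$. Call an inner vertex \emph{terminal} if it is adjacent to a leaf. We claim that being terminal depends only on the colour.

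If $A$ is flexible, it is one-ended. Then the leaves are essential and the claim follows from (C2).

If $A$ is rigid, put $\rho=\mu(A)/\mu(B)$, and let $\nu(v)$ be the number of inner neighbours of $v$. Let $\sigma\colon v\mapsto v'$ lie in the support. Sum \eqref{e1} over the edges from $v$ to inner vertices, sum \eqref{e2} over such edges at $v'$, and use \eqref{e3}. This gives
\[
d(v)/\nu(v)=\rho\,d(v')/\nu(v').
\]
In $\GG_n(A)$, the quantity $d/\nu$ equals $g(A)\ge1$ at terminal vertices and $1/2$ at the other inner vertices. So it takes one value if $n=3$ and two values if $n>3$, and terminal vertices correspond to terminal vertices. If $n>3$, comparing the smaller values gives $\rho=1$. If $n=3$, then $g(A)=\rho g(B)$, and \eqref{grushko} again gives $\rho=1$.

By the claim and (C2), the distance from an inner vertex to the nearest terminal vertex depends only on the colour. The largest such distance is $\lfloor n/2\rfloor-1$, and it is attained at two adjacent vertices exactly when $n$ is odd. Hence $n=m$.

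Conversely, assume (i). If the ratio can be taken to be $1$, apply \cite[Theorem 1]{JS}. Otherwise $A$ and $B$ are flexible and one-ended. Then the vector equal to $1$ on the identity matchings of $P_n$ and to $0$ elsewhere is a solution. Case (ii) is \cite[Proposition 4.4]{CKZ1}.
\end{proof}

\subsection{Trees of least diameter}

\begin{proof}[Proof of Theorem \ref{diam}]
A tree of diameter $1$ or $2$ gives a direct product of two infinite groups, which is not commensurable to $G$ by \cite{MO}. So let $G'$ be commensurable to $G$ and defined over a tree of diameter at least $3$. Merging leaves with a common neighbour makes the tree prime without changing its diameter. Take the colourings and the balanced weight $\omega$ of Proposition \ref{toquot}. The essential vertices for $G$ are $a_1,\dots,a_{n-1}$, and all have $d=1$.

Let $h\le n-2$ be maximal such that $c(a_{i-1})\ne c(a_{i+1})$ for all $2\le i\le h$. By (C2), the second tree contains a path of inner vertices with the same colours as $a_1,\dots,a_{h+1}$. This path does not backtrack, so the diameter of that tree is at least $h+2$.

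Put $q_j=c(a_{j+1})$ for $0\le j\le h$. By (C2), the set of colours of the neighbours of a vertex depends only on its own colour. Hence the colours along $a_1,\dots,a_{n-1}$ are
\[
q_0,q_1,\dots,q_h,q_{h-1},\dots,q_0,q_1,\dots,
\]
and $n-2=kh$ for some $k$. We call the index $j$ in this sequence the \emph{level} of the vertex. Apply \eqref{balance} with $K_I=K$ a vertex. It shows that the sum of $\omega$ over the neighbours at level $j'$ of a vertex at level $j$ depends only on $j$ and $j'$.

Suppose that $k\ge3$. Comparing $a_1$ and $a_{2h+1}$, both at level $0$, gives
\[
\omega(a_2)=\omega(a_{2h})+\omega(a_{2h+2}).
\]
This is impossible for $h=1$. If $h\ge3$, each vertex at level $2$ has exactly one neighbour at level $1$. Then $\omega$ is constant on level $1$, which is also impossible. So $h=2$. If $k$ were odd, levels $0$ and $2$ would have equally many vertices. Each vertex at level $1$ has one neighbour at each of these levels, so the sums seen from levels $0$ and $2$ would be equal. This gives $\omega(a_2)=\omega(a_2)+\omega(a_4)$, a contradiction.

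Thus either $k\le2$, or $h=2$ and $n\equiv2\pmod4$. This gives the three lower bounds.

For odd $n$, the bound is attained by $P_n$. For even $n$, we colour tuples by their levels, for a suitable $h$. We choose $\omega$ on vertices and extend it multiplicatively to cliques. Let $G'$ be defined by a tree whose inner vertices form a path $b_0,\dots,b_h$ and carry $A$, and whose leaves carry $\BZ$. Give all its tuples different colours and weight $1$. Then $W'=d(b_j)$ at $b_j$, and $W'=1$ on edges.

First take $h=(n-2)/2$ and $\omega=1$, which is balanced. Then $W=1$ at level $h$, and $W=2$ at the other levels and on all edges. The scaling equal to $2^{1/2}$, $2^{-1/2}$ and $2^{-3/2}$ on tuples of length $0$, $1$ and $2$ turns $W$ into $W'$, where $(d(b_0),\dots,d(b_h))=(2,\dots,2,1)$. This tree has diameter $n/2+1$.

If $n=4l+2$, take instead $h=2$. Let $\omega=1$ on levels $0$ and $2$, and let $\omega$ take the successive values
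\[
l,\ 1,\ l-1,\ 2,\ \dots,\ 1,\ l
\]
on level $1$. The sums seen from levels $0$ and $2$ are $l$ and $l+1$, so $\omega$ is balanced. We get $W=l+1$ at level $0$, $W=l$ at level $2$, and $W=l(l+1)$ at level $1$ and on all edges. Take the scaling equal to $1/(l(l+1))$ at level $1$ and on edges, and to $1$ otherwise. It turns $W$ into $W'$, where $(d(b_0),d(b_1),d(b_2))=(l+1,1,l)$. This is the tree $T_{l,l+1}$ of \cite{CKZ2}, of diameter $4$.

In both cases, Propositions \ref{tosol} and \ref{sufficient} show that $G$ and $G'$ are commensurable.
\end{proof}

\end{document}
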